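\documentclass{scrartcl}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords: }} #1}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{On intersective polynomials for affine groups and for $PSL_2(\ell)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 2$, and let $U\le GL_n(q)$ be transitive on one-dimensional subspaces. We prove that $\ff_q^n\rtimes U$ is the Galois group of an intersective polynomial with two irreducible factors if and only if $U$ is a Galois group over $\qq$. This removes the tameness hypothesis from a theorem of K\"onig. The result extends to arbitrary actions on nilpotent groups and to any number of factors, and in the affine case we obtain one-parameter families. We also prove that two-factor intersective polynomials exist for the simple groups $PSL_2(\ell)$ for all primes $\ell\ge5$. For each odd $r$, they exist for $PSL_2(\ell^r)$, and likewise for $PGL_2(\ell^r)$, for a positive density of primes $\ell$.
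\end{abstract}
\keywords{Galois theory; intersective polynomials; embedding problems; modular forms.}\\
\textit{Mathematics Subject Classification}: 11R32, 12F12, 11F80

\section{Introduction}
A monic polynomial $f\in\zz[X]$ will be called \textit{intersective} if it has no rational root, although it has a root in $\qq_p$ for each prime $p$. A classical example is $(X^3-19)(X^2+X+1)$. The number of irreducible factors of such a polynomial is bounded from below in terms of its Galois group, by way of the following notion.

\begin{defi}[$k$-covering]
Proper subgroups $U_1,\dots,U_k$ of a finite group $G$ form a \textit{$k$-covering} if $G$ is the union of their conjugates. The covering is \textit{faithful} if these conjugates have trivial intersection.
\end{defi}

The precise connection is due to Sonn (\cite[Section 2]{Sonn}).

\begin{prop}\label{sonn}
A Galois extension $K|\qq$ with group $G$ is the splitting field of an intersective polynomial with $k$ irreducible factors if and only if $G$ has a faithful $k$-covering $U_1,\dots,U_k$ such that the decomposition group at each prime lies in a conjugate of some $U_i$.
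\end{prop}

Cyclic decomposition groups, and in particular those at unramified primes, satisfy this condition automatically. No finite group has a $1$-covering, so two factors is the least possible number. The basic problem of the subject reads as follows (\cite[Question 1]{Koe}).

\medskip
\textbf{Question 1}: If $G$ has a faithful $k$-covering, is $G$ the Galois group of an intersective polynomial with $k$ irreducible factors?
\medskip

Sonn answered this affirmatively for solvable groups and for Frobenius groups (\cite{Sonn}). The symmetric and alternating groups with a $2$-covering are treated in \cite{RS}, and some further small groups in \cite{Koe} and \cite{KRS}. K\"onig (\cite{Koe}) obtained two-factor polynomials for the families $PGL_2(\ell)$, $AGL_2(\ell)$ and $AGSp_4(\ell)$. His general result, \cite[Theorem 2.6]{Koe}, concerns the groups $\ff_q^n\rtimes U$ with $U\le GL_n(q)$ transitive on one-dimensional subspaces. It assumes that $U$ is the group of a \textit{tamely ramified} extension of $\qq$. Later work has supplied more extensions with restricted local behaviour. Bisatt (\cite{Bis}) realized $GSp_{2g}(\ell)$ tamely for odd $\ell$. Extensions with only cyclic decomposition groups were studied by Kim and K\"onig (\cite{KK}), and were constructed for $GL_2(\ell)$ by Arias-de-Reyna and K\"onig (\cite{AK}).

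Our main result, Theorem \ref{affine}, is that no hypothesis on ramification is needed in K\"onig's theorem: \textit{the group $\ff_q^n\rtimes U$ has a two-factor intersective polynomial if and only if $U$ is a Galois group over $\qq$.} This is a special case of Theorem \ref{nilp}, which allows an arbitrary nilpotent normal subgroup, an arbitrary action and any number of factors. In Section \ref{families} we construct, for the same affine groups, one-parameter families all of whose integer specializations have a root in every $\qq_p$.

We also go beyond $PGL_2(\ell)$ on the projective side. Theorem \ref{psl} states that \textit{$PSL_2(\ell)$ has a two-factor intersective polynomial for every prime $\ell\ge5$}. This strengthens Zywina's theorem (\cite{Z1}) that these simple groups occur over $\qq$. Theorem \ref{powers} treats fields of any odd degree over $\ff_\ell$, for a positive density of primes $\ell$.

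We do not obtain all the affine groups above unconditionally. By Theorem \ref{affine}, what is left is exactly the ordinary inverse Galois problem for the groups $U$. Nor do we reach $PSL_2(q)$ and $PGL_2(q)$ for all prime powers $q$.

\section{Existence results}
Throughout, $p$ and $\ell$ are primes, and $\Gal_\qq$ is the absolute Galois group of $\qq$. We write $I_p\trianglelefteq D_p\le\Gal_\qq$ for an inertia group and a decomposition group at $p$.

\subsection{The groups $PSL_2(\ell)$}\label{secpsl}

\begin{satz}\label{psl}
For every prime $\ell\ge5$, the group $PSL_2(\ell)$ is the Galois group of an intersective polynomial with two irreducible factors.
\end{satz}

We use the standard covering. Let $q\ge5$ be an odd prime power and $G\in\{PSL_2(q),PGL_2(q)\}$. Let $U_1$ be the stabilizer of a point of $\pp^1(\ff_q)$, and $U_2$ the stabilizer of a pair $\{z,z^q\}$ with $z\in\ff_{q^2}\setminus\ff_q$. The group $G$ is transitive on such points and on such pairs, and each element has a fixed point in $\pp^1(\ff_{q^2})$. Hence $U_1,U_2$ is a faithful $2$-covering.

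As in \cite{DW} and \cite{Z2}, we obtain $PSL_2$ rather than $PGL_2$ by using newforms of odd weight. To control the decomposition groups, we take forms of prime level and primitive character. Each of our forms will handle the primes $\ell$ modulo which a certain integer $d$ is a square, and three of these integers will have a square product.

Let $h=\sum a_ne^{2\pi inz}$ be a normalized newform of weight $w\ge3$, prime level $N$ and non-trivial character $\eps$. Assume that
\begin{equation}\label{ell}
\ell>2w-1\qquad\text{and}\qquad \ell\nmid N\cdot\operatorname{ord}(\eps).
\end{equation}
Fix a prime $\lambda$ of $\overline\qq$ over $\ell$; congruences between algebraic numbers are taken modulo $\lambda$. Deligne's semisimple representation $\rho:\Gal_\qq\to GL_2(\overline\ff_\ell)$ attached to $h$ has the following properties.
\begin{itemize}
\item[(A)] At $p\nmid N\ell$ it is unramified, and Frobenius has trace $a_p$ and determinant $\eps(p)p^{w-1}$.
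\item[(B)] $\rho|_{D_N}$ is a sum of two characters, which restrict to $1$ and $\eps$ on $I_N$. For the $\lambda$-adic representation this follows from \cite{Car}, since the level equals the conductor of $\eps$. It persists modulo $\lambda$, because $\ell\nmid\operatorname{ord}(\eps)$ makes each stable lattice the direct sum of its two eigenspaces for $I_N$.
\item[(C)] If $a_\ell\not\equiv0$, then $\rho|_{D_\ell}$ is triangular, with diagonal characters $\omega^{w-1}$ and $1$ on $I_\ell$. If $a_\ell\equiv0$, then $\rho|_{D_\ell}$ is irreducible and $\rho|_{I_\ell}\cong\omega_2^{w-1}\oplus\omega_2^{\ell(w-1)}$. Here $\omega$ is the mod-$\ell$ cyclotomic character and $\omega_2$ is a fundamental character of order $\ell^2-1$. These are theorems of Deligne and Fontaine, see \cite[Theorems 2.5 and 2.6]{Ed}.
\end{itemize}
Let $G\le PGL_2(\overline\ff_\ell)$ be the projective image of $\rho$, and $K|\qq$ the corresponding $G$-extension. By (\ref{ell}),
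$$e_\pm:=\frac{\ell\pm1}{\gcd(\ell\pm1,w-1)}\ \ge\ \frac{\ell-1}{w-1}\ >\ 2 .$$
In the first case of (C), the image of $I_\ell$ contains an element whose eigenvalues have a ratio $c\in\ff_\ell^\times$ of order $e_-$. In the second case, the image of $I_\ell$ in $G$ is cyclic of order $e_+$.

\begin{lemma}\label{local}
Suppose that $G$ is conjugate to $PSL_2(q)$ or $PGL_2(q)$, where $q=\ell^r$ with $r$ odd. Then $K$ is the splitting field of an intersective polynomial with two irreducible factors.
\end{lemma}
\begin{proof}
We may assume that $G$ equals one of these groups. By Proposition \ref{sonn}, only the primes $N$ and $\ell$ need to be examined. By (B), the image of $D_N$ in $G$ embeds into $\overline\ff_\ell^\times$, so it is cyclic.

In the first case of (C), $D_\ell$ fixes a point of $\pp^1(\overline\ff_\ell)$. Some element of its image is represented by a matrix in $GL_2(q)$ with eigenvalues $x$ and $cx$, where $c\in\ff_\ell^\times\setminus\{\pm1\}$. The trace $(1+c)x$ lies in $\ff_q$, hence so does $x$. Both fixed points of this element are therefore $\ff_q$-rational, and $D_\ell$ maps into a conjugate of $U_1$.

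In the second case, $e_+$ divides $q+1$ because $r$ is odd, and it does not divide $q-1$ because $e_+>2$. So the two fixed points of $I_\ell$ form a pair $\{z,z^q\}$ with $z\notin\ff_q$. As $D_\ell$ normalizes $I_\ell$, it stabilizes this pair and maps into a conjugate of $U_2$.
\end{proof}

We determine $G$ by the method of Serre, Swinnerton-Dyer and Ribet (cf.\ \cite{Ri85}). The function $u=\tr^2/\det$ is well defined on $PGL_2(\overline\ff_\ell)$. By Chebotarev's theorem, its values on $G$ are exactly the reductions of the numbers
$$u_p:=\frac{a_p^2}{\eps(p)p^{w-1}}\qquad(p\nmid N\ell).$$

\begin{lemma}\label{image}
At least one of the following holds, where $p$ runs through the primes not dividing $N\ell$.
\begin{itemize}
\item[i)] For each $p$, either $a_p\equiv1+\eps(p)p^{w-1}$ or $a_p\equiv\eps(p)+p^{w-1}$.
\item[ii)] $a_p\equiv0$ for each $p$ which is a non-square modulo $N$.
\item[iii)] $\ell\le5w-4$, and each $u_p$ reduces to a root of $\Phi:=X(X-1)(X-2)(X-4)(X^2-3X+1)$.
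\item[iv)] $G$ is conjugate to $PSL_2(q)$ or $PGL_2(q)$, where $\ff_q$ is generated by the reductions of the $u_p$. The first case occurs if and only if all these reductions are squares in $\ff_q$.
\end{itemize}
\end{lemma}
\begin{proof}
By Dickson's theorem (\cite[Theorem 2.47]{DDT}), one of four cases occurs.

If $\rho$ is reducible, it is a sum of two characters unramified outside $N\ell$. A character of $\Gal_\qq$ is determined by its restrictions to the inertia groups. So (B) and (C) give $\rho\cong1\oplus\eps\omega^{w-1}$ or $\rho\cong\eps\oplus\omega^{w-1}$, and i) holds.

If $G$ is dihedral of order prime to $\ell$, then the image of $I_\ell$ is cyclic of order $e_\pm>2$. It thus lies in the cyclic subgroup of index $2$. The fixed field of that subgroup is a quadratic field unramified outside $N$, so its character is $(\frac{\cdot}{N})$. The elements outside that subgroup are involutions and have trace $0$. Hence ii) holds.

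If $G$ is isomorphic to $A_4$, $S_4$ or $A_5$, all its elements have order at most $5$. Then $(\ell-1)/(w-1)\le5$, and the values of $u$ on $G$ are roots of $\Phi$. Hence iii) holds.

In the remaining case, $G$ is conjugate to $PSL_2(q)$ or $PGL_2(q)$ for some power $q$ of $\ell$. The values of $u$ on $PSL_2(q)$ are the squares of $\ff_q$, which generate $\ff_q$. On $PGL_2(q)$ it takes all values in $\ff_q$. This gives iv).
\end{proof}

\begin{lemma}\label{forms}
There exist newforms with the following data.
\begin{center}
\begin{tabular}{c|c|c|c|c|l|c}
 & $N$ & $w$ & $\eps$ & coefficient field & coefficients & $d$\\ \hline
$h_1$ & $5$ & $5$ & $\eps(2)=i$ & $\qq(i)$ & $a_2=-1-i$ & $2$\\
$h_2$ & $19$ & $3$ & $(\frac{\cdot}{19})$ & $\qq(\sqrt{-13})$ & $a_2=\sqrt{-13}$ & $13$\\
$h_3$ & $31$ & $3$ & $(\frac{\cdot}{31})$ & $\qq(\sqrt{-26})$ & $a_2=-1,\ a_3=\sqrt{-26}$ & $26$\\
$h_4$ & $11$ & $5$ & $(\frac{\cdot}{11})$ & $\qq(\sqrt{-30})$ & $a_2=\sqrt{-30}$ & $30$
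\end{tabular}
\end{center}
For each of them and each $p\ne N$, the number $p^{w-1}u_p$ equals $m^2$ or $dm^2$ for some $m\in\zz$.
\end{lemma}
\begin{proof}
Since $\eps$ is primitive, the newforms are a basis of $S_w(N,\eps)$. For $p\ne N$ they satisfy $a_p=\eps(p)\overline{a_p}$ and $a_{p^2}=a_p^2-\eps(p)p^{w-1}$. For odd $w$, $N\nmid n$ and $4n<N^2$, the Eichler--Selberg trace formula (\cite[Theorem 2.2]{SV}) on this space reads
\begin{align*}
\tr T_n={}&\frac{(w-1)(N+1)}{12}\,\eps(\sqrt n)\,n^{w/2-1}
-\sum_{0<t<2\sqrt n}P_w(t,n)\,H(4n-t^2)\sum_{\substack{x\in\ff_N\\ x^2-tx+n=0}}\eps(x)\\
&-\sum_{b\mid n}\min(b,n/b)^{w-1}\eps(b).
\end{align*}
Here the first term is $0$ unless $n$ is a square, $P_3=t$, $P_5=t^3-2tn$, and $H$ is the Hurwitz class number. We need only $H(3)=\frac13$, $H(7)=H(11)=1$, $H(12)=H(27)=\frac43$ and $H(15)=2$. Listing the three terms in order, we find:
$$\begin{array}{c|l|l}
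(N,w)&\dim=\tr T_1&\text{further traces}\\ \hline
(5,5)&2+0-1=1&\tr T_2=0+0-(1+i)\\[2pt]
(19,3)&\frac{10}3+\frac23-1=3&\tr T_4=-\frac{20}3-\frac{28}3+2=-14\\[2pt]
(31,3)&\frac{16}3+\frac23-1=5&\tr T_9=-16+2+7=-7,\quad\tr T_2=0+0-2\\[2pt]
(11,5)&4+0-1=3&\tr T_4=-32+6+14=-12
\end{array}$$
The first row gives $h_1$.

For $N=19,31,11$, the field $\qq(\sqrt{-N})$ has class number $1,3,1$. Its unramified Hecke characters with $(\alpha)\mapsto\alpha^{w-1}$ give that many newforms with complex multiplication. In each case exactly two newforms remain, and they form a Galois-stable set. Put $p=2,3,2$ respectively. Then $\eps(p)=-1$, so $a_p$ is purely imaginary for every newform and vanishes for the CM forms. The sum of $a_p^2$ over the two remaining forms is
$$\tr T_{p^2}-p^{w-1}\dim S_w(N,\eps)=-26,\ -52,\ -60\quad\text{respectively.}$$
Hence one of the two has non-real $a_p$, and the other is its complex conjugate. It follows that $a_p^2=-d$ and that the coefficient field is $\qq(\sqrt{-d})$. For $N=31$, the ideals of norm $2$ are not principal, so the three CM forms contribute $0$ to $\tr T_2$. Since $\eps(2)=1$, the coefficient $a_2$ of $h_3$ is real, and so it equals $-1$.

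Finally, $p^{w-1}u_p=|a_p|^2$ for every $p\ne N$. The relation $a_p=\eps(p)\overline{a_p}$ makes $a_p$ an integer multiple of $1$, $i$ or $1\pm i$ for $h_1$, and of $1$ or $\sqrt{-d}$ for the other forms. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{psl}]
For $PSL_2(5)\cong A_5$ see \cite{RS}, and for $PSL_2(7)\cong PSL_3(2)$ see \cite[Theorem 3.3]{Koe}. Let $\ell\ge11$. If $\ell=13$, take $h=h_4$, and note that $30\equiv2^2\bmod13$. If $\ell\ne13$, at least one of $2,13,26$ is a non-zero square modulo $\ell$, since their product is a square. Take the corresponding form $h\in\{h_1,h_2,h_3\}$.

In all cases $d$ is a non-zero square modulo $\ell$. Moreover $\ell\ne N$, because $13$ is a non-square modulo $19$ and $26$ is a non-square modulo $31$. Thus (\ref{ell}) holds. We exclude the first three cases of Lemma \ref{image}.

In case i), take $p=2$ and pass to norms. For $h_1,h_2,h_3,h_4$ we find that $\ell$ divides $293$, $22$, $6$, $255$ respectively. But $2$ is a non-square modulo the prime $293$, $13$ is a non-square modulo $11$, and $13\nmid255$. So none of these is compatible with our choice of $h$.

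Case ii) is impossible: by the table, $|a_p|^2=d$ for some $p\in\{2,3\}$ which is a non-square modulo $N$.

In case iii), the bound $\ell\le5w-4$ leaves only $(h,\ell)=(h_3,11)$, $(h_4,13)$ and $(h_1,17)$. There $u_2=\frac14,\frac{15}8,\frac18$ reduces to $3,10,15$ respectively. None of these is a root of $\Phi$ modulo $\ell$.

So iv) holds. As $w$ is odd, Lemma \ref{forms} shows that every $u_p$ with $p\nmid N\ell$ reduces to a square in $\ff_\ell$. Hence $G$ is conjugate to $PSL_2(\ell)$, and Lemma \ref{local} applies.
\end{proof}

\subsection{The groups $PSL_2(\ell^r)$ and $PGL_2(\ell^r)$}
For fixed $r$, Dieulefait and Wiese (\cite{DW}) realized $PSL_2(\ell^r)$ over $\qq$ for a positive density of primes $\ell$, by forcing a real cyclotomic field into the coefficient field of a newform. Their idea combines with the preceding lemmas as follows.

\begin{satz}\label{powers}
Let $r$ be odd. There is a set of primes $\ell$ of positive density for which $PSL_2(\ell^r)$ is the Galois group of an intersective polynomial with two irreducible factors. The same holds for $PGL_2(\ell^r)$.
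\end{satz}
\begin{proof}
Choose a prime $m\equiv1\bmod2r$, a large prime $N\equiv1\bmod4m$, and a character $\chi$ modulo $N$ of order $N-1$. Put $(w,\eps)=(3,\chi)$ for the first assertion and $(w,\eps)=(4,\chi^2)$ for the second. By the dimension formula, $S_w(N,\eps)$ contains a newform $h$.

For all large $\ell$ and all $\lambda\mid\ell$, case iv) of Lemma \ref{image} holds. Indeed, $|a_3|\le2\cdot3^{(w-1)/2}<3^{w-1}-1$, so i) occurs for only finitely many $\ell$. The field $\qq(\sqrt N)$ is real, so $h$ cannot have complex multiplication by it (\cite[Section 4]{Ri77}). Thus $a_p\ne0$ for some non-square $p$ modulo $N$, and ii) occurs for only finitely many $\ell$. The same is clear for iii).

Let $F$ be the number field generated by the $u_p$ with $p\ne N$. Finitely many $u_p$ generate $F$. Hence, for large $\ell$, the field $\ff_q$ in iv) is the residue field of $F$ at $\lambda$. By (B), $u$ takes the value $2+\zeta_m+\zeta_m^{-1}$ on the image of $I_N$. So almost all primes of $F$ split completely in $F(\zeta_m+\zeta_m^{-1})$, which forces $\zeta_m+\zeta_m^{-1}\in F$.

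Let $L|\qq$ be a finite Galois extension containing all $a_n$ and the $2(N-1)$-th roots of unity. Choose $\sigma\in\Gal(L|\qq)$ of odd order whose restriction to $\qq(\zeta_m+\zeta_m^{-1})$ has order $r$. The least $j\ge1$ such that $\sigma^j$ fixes $F$ pointwise is a multiple of $r$. Replacing $\sigma$ by $\sigma^{j/r}$, we may assume $j=r$.

For a positive density of primes $\ell$, we can choose $\lambda$ with Frobenius $\sigma$ in $L$. Then $q=\ell^r$, and the residue field of $L$ has odd degree over $\ff_q$. Since $p^{w-1}u_p=a_p^2/\eps(p)$ is a square in $L$, it reduces to a square in $\ff_q$. For $w=3$, this shows that $G$ is conjugate to $PSL_2(q)$.

For $w=4$, suppose that $G$ were conjugate to $PSL_2(q)$. Since $r$ is odd, we would get $u_p\equiv0$ for all $p\ne N$ which are non-squares modulo $\ell$. So $u$ would vanish on the non-trivial coset of a subgroup of index $2$ in $\Gal_\qq$. This coset maps onto the simple group $G$, which contradicts $u(1)=4$. Hence $G$ is conjugate to $PGL_2(q)$. In both cases Lemma \ref{local} completes the proof.
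\end{proof}

\subsection{Affine groups}\label{secaff}

\begin{satz}\label{affine}
Let $V=\ff_q^n$ with $n\ge2$, and let $U\le GL(V)$ be transitive on the one-dimensional subspaces of $V$. Then the following are equivalent:
\begin{itemize}
\item[i)] $V\rtimes U$ is the Galois group of an intersective polynomial with two irreducible factors.
\item[ii)] $U$ is a Galois group over $\qq$.
\end{itemize}
\end{satz}

Taking $q$ prime, one sees that this covers all doubly transitive affine groups of non-prime degree. We deduce it from a more general statement.

\begin{satz}\label{nilp}
Let $G=AU$ be a finite group, where $A$ is a nilpotent normal subgroup and $U$ is a subgroup which occurs as a Galois group over $\qq$. Then there is a $G$-extension of $\qq$ in which every decomposition group is cyclic or lies in a conjugate of $U$.

In particular, if $U$ is contained in a member of a faithful $k$-covering of $G$, then $G$ is the Galois group of an intersective polynomial with $k$ irreducible factors.
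\end{satz}

The arithmetic input is the same as in \cite{Sonn} and \cite{Koe}. It is the main step in the proof of Shafarevich's theorem; see \cite[Theorem 9.6.7]{NSW} (Theorem 9.5.11 in the first edition), and \cite[Section 2]{Sonn} for the form given here.

\begin{prop}\label{shaf}
Let $K|\qq$ be the extension given by an epimorphism $\varphi:\Gal_\qq\to U$ onto a finite group. Let $U$ act on a finite $\ell$-group $Q$. Then $\varphi$ lifts to an epimorphism $\psi:\Gal_\qq\to Q\rtimes U$ such that $\psi(D_p)\cap Q=1$ for all $p$ ramified in $K$, and $\psi(D_p)$ is cyclic for all other $p$.
\end{prop}

A subgroup meeting $Q$ trivially need not be conjugate into $U$. K\"onig gets around this for metacyclic subgroups of affine groups (\cite[Lemma 2.7]{Koe}), and this is where he uses tameness. We instead solve a larger embedding problem, and then pass to a quotient in which the finitely many troublesome decomposition groups fall into $U$. The next lemma makes this possible. It is in the spirit of Shafarevich's shrinking procedure (\cite[Section 9.6]{NSW}), and its proof adapts a group ring argument of Olson (\cite{Ol}).

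\begin{lemma}\label{shrink}
Let $U$ act on a finite $\ell$-group $P$, and let $s\ge1$. Then there is a finite $\ell$-group $Q$ with an action of $U$ such that any $s$ elements of $Q$ lie in the kernel of some $U$-equivariant epimorphism $Q\to P$.
\end{lemma}
\begin{proof}
The augmentation ideal $J$ of the group ring $\ff_\ell[P^s]$ is nilpotent. Choose $m\ge1$ with $J^m=0$. Consider the direct product of copies of $P$ indexed by the subsets $I\subseteq\{1,\dots,m\}$, with $U$ acting on each component. For $x\in P$ and $1\le i\le m$, let $x^{(i)}$ be the element whose $I$-component is $x$ if $i\in I$, and $1$ otherwise. Let $Q$ be the subgroup generated by all $x^{(i)}$. It is $U$-invariant, and the projections $\pi_I:Q\to P$ are equivariant. They are surjective for $I\ne\emptyset$, whereas $\pi_\emptyset$ is trivial.

Let $y\in Q^s$, and apply the above notation componentwise to $s$-tuples. We may write $y=z_1^{(i_1)}\cdots z_b^{(i_b)}$ with $z_1,\dots,z_b\in P^s$. If $\mathbf 1_I$ denotes the indicator function of $I$, then
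$$\pi_I(y)=\prod_{j=1}^b\bigl(1+\mathbf 1_I(i_j)(z_j-1)\bigr)\qquad\text{in }\ff_\ell[P^s].$$
Expand this product. A term containing $m$ or more factors $z_j-1$ vanishes. For each other term there is an index $i$ such that the term does not depend on whether $i\in I$. Therefore
$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}\pi_I(y)=0 .$$
The group elements form a basis of $\ff_\ell[P^s]$, and $\pi_\emptyset(y)=1$. Hence $\pi_I(y)=1$ for some $I\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
Multiplication gives an epimorphism $A\rtimes U\to G$ which is the identity on $U$. So we may assume $G=A\rtimes U$. Fix an epimorphism $\varphi:\Gal_\qq\to U$. We claim that it lifts to an epimorphism $\psi:\Gal_\qq\to A\rtimes U$ such that, for every $p$, the group $\psi(D_p)$ is cyclic or conjugate to $\varphi(D_p)\le U$.

If $A=P\times A'$ with $P$ a Sylow subgroup, then $A\rtimes U=P\rtimes(A'\rtimes U)$. By induction on the number of prime divisors of $|A|$, it suffices to prove the claim when $A=P$ is an $\ell$-group.

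Let $S$ be the set of primes at which $\varphi$ ramifies. Choose $s\ge\max(1,|S|\cdot|U|)$, and take $Q$ from Lemma \ref{shrink}. Let $\psi':\Gal_\qq\to Q\rtimes U$ be given by Proposition \ref{shaf}. For $p\in S$, the group $\psi'(D_p)$ embeds into $U$, so it has at most $|U|$ elements. Write each of these as $yg$ with $y\in Q$ and $g\in U$. As $p$ runs through $S$, at most $s$ elements $y$ occur. They all lie in the kernel of an equivariant epimorphism $\pi:Q\to P$.

Let $\psi$ be the composite of $\psi'$ with $\pi\rtimes\mathrm{id}:Q\rtimes U\to P\rtimes U$. Then $\psi$ is surjective, $\psi(D_p)=\varphi(D_p)$ for $p\in S$, and $\psi(D_p)$ is cyclic for $p\notin S$. This proves the claim. The last assertion of the theorem follows from Proposition \ref{sonn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Since $U$ is a quotient of $V\rtimes U$, i) implies ii). For the converse we use the covering from \cite{Koe}. Put
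\begin{equation}\label{cover}
U_1=U,\qquad U_2=V\rtimes U_0,
\end{equation}
where $U_0<U$ is the stabilizer of a one-dimensional subspace. Consider an element $x\mapsto gx+v$ of $V\rtimes U$. If $g-1$ is invertible, the element has a fixed point and lies in a conjugate of $U_1$. Otherwise $g$ fixes a non-zero vector, and by transitivity the element lies in a conjugate of $U_2$. The covering is faithful because $V\rtimes U$ acts faithfully on $V$. Now apply Theorem \ref{nilp}.
\end{proof}

Without any transitivity assumption, Theorem \ref{nilp} yields the following.

\begin{kor}\label{general}
Let $G$ be a Galois group over $\qq$ which has a faithful $k$-covering.
\begin{itemize}
\item[a)] If $G$ has an abelian minimal normal subgroup $V$ such that $G/V$ has no $k$-covering, then $G$ is the Galois group of an intersective polynomial with $k$ irreducible factors.
\item[b)] If $G$ splits over some non-trivial nilpotent normal subgroup, then $G$ is the Galois group of an intersective polynomial with $k+1$ irreducible factors.
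\end{itemize}
\end{kor}
\begin{proof}
a) Some member $U_i$ of the covering maps onto $G/V$. Then $U_i\cap V$ is normal in $G=VU_i$ and different from $V$, hence trivial. So $U_i\cong G/V$ is a Galois group over $\qq$, and Theorem \ref{nilp} applies.

b) A complement is a proper subgroup isomorphic to a quotient of $G$. Add it to the covering and apply Theorem \ref{nilp}.
\end{proof}

\textbf{Remark:} For $k=2$, part a) applies to the basic groups of affine type in the sense of \cite{FPS}. For this whole class, Question 1 is thus equivalent to the ordinary inverse Galois problem.

\medskip
Any realization of $U$ can now be used in Theorem \ref{affine}, regardless of its ramification. We record some examples.

\begin{kor}
Each of the following groups is the Galois group of an intersective polynomial with two irreducible factors:
\begin{itemize}
\item[a)] $AGSp_{2g}(\ell)$, for all $g\ge1$ and all primes $\ell$;
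\item[b)] $AGL_n(q)$, for each prime power $q\ge5$ and all sufficiently large even $n$;
\item[c)] $ASL_2(2^r)$ and $AGL_2(2^r)$, for infinitely many $r$;
\item[d)] $\ff_\ell^2\rtimes U$, for all primes $\ell\ge7$ and all $SL_2(\ell)\le U\le GL_2(\ell)$ with $-1\in\det U$.
\end{itemize}
\end{kor}
\begin{proof}
We check that the linear parts occur over $\qq$.

a) For odd $\ell$ see \cite{Bis}; in this case the assertion already follows from \cite{Bis} and \cite{Koe}. For $\ell=2$ and $g\le2$ the groups are $S_3$ and $S_6$. For $g\ge3$, even $GSp_{2g}(\widehat\zz)$ occurs, by \cite{LSTX}.

b) These groups $GL_n(q)$ were realized by V\"olklein (\cite{Voe}).

c) By \cite[Corollary 1.3]{Wie}, $SL_2(2^r)$ occurs for infinitely many $r$. Moreover $GL_2(2^r)\cong SL_2(2^r)\times C_{2^r-1}$.

d) Let $m$ be the index of $\det U$ in $\ff_\ell^\times$. If $m$ is odd, the homomorphism $g\mapsto(\det g)^{(m-1)/2}g$ maps $GL_2(\ell)$ onto $U$. If $m$ is even, then $-1$ is a square modulo $\ell$, so $\ell\ge13$. In this case $U$ is a quotient of $Z\times U^\pm$, where $Z$ is the group of scalars in $U$ and $U^\pm=\{g\in GL_2(\ell):\det g=\pm1\}$. Zywina (\cite{Z2}) gives a newform of weight $3$ and level $27$, with quadratic character and coefficient field $\qq(i)$, whose projective image is $PSL_2(\ell)$ for these $\ell$. Since $\ell$ splits in $\qq(i)$, the representation takes values in $GL_2(\ell)$. Its twist by $\omega^{-1}$ has image $U^\pm$.
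\end{proof}

\section{Families of intersective polynomials for affine groups}\label{families}
In \cite[Section 3]{Koe}, parametric families of intersective polynomials are given for $PSL_3(2)$, $P\Gamma L_2(8)$ and $M_{11}$. Such families exist for all the groups realized by Theorem \ref{affine}. We use the classical wreath product solution of split embedding problems with abelian kernel (cf.\ \cite[Theorem IV.2.4]{MM}), with radicands chosen to control every decomposition group. This also gives a proof of Theorem \ref{affine} which does not depend on Proposition \ref{shaf}.

\begin{satz}\label{family}
Let $G=V\rtimes U$ be as in Theorem \ref{affine}, with $U$ a Galois group over $\qq$. Then there are monic irreducible $f_1,f_2\in\zz[t][X]$ with $\Gal(f_1f_2\,|\,\qq(t))\cong G$ such that, for every $t_0\in\zz$, the polynomial $f_1(t_0,X)f_2(t_0,X)$ has a root in every $\qq_p$. For all $t_0\in\zz$ outside a set of density $0$, this polynomial is intersective with two irreducible factors and Galois group $G$.
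\end{satz}
\begin{proof}
Let $\ell$ be the characteristic of $\ff_q$. We first note that $V$ is a simple $\ff_\ell[U]$-module. Indeed, a simple submodule $V_0$ meets every one-dimensional $\ff_q$-subspace non-trivially, so $|V_0|>q^{n-1}\ge q^{n/2}$. For $a\in\ff_q^\times$ this gives $V_0\cap aV_0\ne0$, hence $V_0=aV_0$. It follows that $V_0=V$.

Let $K|\qq$ be a $U$-extension, and put $F=K(\zeta_\ell)$ and $\Gamma=\Gal(F|\qq)$. Write $F=\qq(\theta)$ with $\theta$ integral. Let $\delta$ be the discriminant of the minimal polynomial of $\theta$, and put $c=\ell^3|\delta|$. For $\gamma\in\Gamma$ define
$$y_\gamma=(1+c\,\gamma(\theta)\,t)^{1/\ell}=\sum_{j\ge0}\binom{1/\ell}{j}\bigl(c\,\gamma(\theta)\,t\bigr)^j\in F[[t]],$$
and let $\Omega$ be the field generated over $F(t)$ by all $y_\gamma$.

The radicands are pairwise coprime linear polynomials. By Kummer theory, $W:=\Gal(\Omega|F(t))$ is therefore a product of $|\Gamma|$ groups of order $\ell$. The group $\Gamma$ acts on $\Omega$ through the coefficients of the power series, and it permutes the $y_\gamma$ regularly. Hence $\Omega|\qq(t)$ is Galois with group $W\rtimes\Gamma$, and $W\cong\ff_\ell[\Gamma]$. As $V$ is simple, there is an epimorphism $\pi:W\rtimes\Gamma\to G$ with $\pi(W)=V$ and $\pi(\Gamma)=U$.

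Take $U_1,U_2$ as in (\ref{cover}). Choose a primitive element, integral over $\zz[t]$, of the fixed field of $\pi^{-1}(U_i)$, and let $f_i$ be its minimal polynomial. Since the covering is faithful, $f_1f_2$ has Galois group $G$.

Put $R=\prod_\gamma(1+c\gamma(\theta)t)\in\zz[t]$, and let $B$ be the ring generated by the $y_\gamma$ over $F[t,1/R]$. It is finite \'etale over $\qq[t,1/R]$. So it is the integral closure of that ring in $\Omega$, and it contains the roots of $f_1f_2$.

Now fix $t_0\in\zz$ and a prime $p$. We have $R(t_0)\equiv1\bmod c$, so $R(t_0)\ne0$. A homomorphism $\iota:B\to\overline\qq_p$ with $\iota(t)=t_0$ amounts to an embedding of $F$ together with an arbitrary choice of $\ell$-th roots of the specialized radicands. The group $W\rtimes\Gamma$ permutes these homomorphisms simply transitively. Given $\iota$, each $\sigma\in\Gal(\overline\qq_p|\qq_p)$ thus satisfies $\sigma\circ\iota=\iota\circ g_\sigma$ for a unique $g_\sigma$. The $g_\sigma$ form a subgroup $D\le W\rtimes\Gamma$.

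It suffices to show that $\pi(D)$ lies in a conjugate of some $U_i$, for one choice of $\iota$. For then $D$ fixes a root $\alpha$ of $f_i$, and $\iota(\alpha)\in\qq_p$ is a root of $f_i(t_0,X)$.

\textbf{Case 1:} $p\mid c$. The $p$-adic valuation of $\binom{1/\ell}{j}$ is non-negative if $p\ne\ell$, and at least $-2j$ if $p=\ell$. So, once $F$ is embedded, the series $y_\gamma$ converge at $t_0$. Let $\iota(y_\gamma)$ be their values. By continuity, each $\sigma$ acts on these values through its action on the coefficients. Hence $D\le\Gamma$ and $\pi(D)\le U_1$.

\textbf{Case 2:} $p\nmid cR(t_0)$. Then $p\ne\ell$, the field $F$ is unramified at $p$, and the radicands are units. So $\iota(B)$ generates an unramified extension of $\qq_p$, and $D$ is cyclic.

\textbf{Case 3:} $p\nmid c$ and $p\mid R(t_0)$. Then $p\nmid t_0$, and $-1/(ct_0)$ is a root modulo $p$ of the minimal polynomial of $\theta$. It is a simple root because $p\nmid\delta$, so it lifts to $\qq_p$. Since $F|\qq$ is Galois, we get $\iota(F)\subseteq\qq_p$. Hence $D\le W$ and $\pi(D)\le V\le U_2$.

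This proves the first assertion. The second follows from Hilbert's irreducibility theorem.
\end{proof}

\end{document}
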